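\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[title]{appendix}
\usepackage[ruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{conj}[thrm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmpl}[thrm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Refocusing an unknown unitary with logarithmically many pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ be an unknown unitary operator on $\C^d$.
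We show that $U$ can be refocused, and hence inverted, without auxiliary systems, to accuracy $\eps$ and with failure probability $\eta$, by applying it $O(d^3\eta^{-1}\log(d/\eps))$ times.
The previous general bound, due to Sardharwalla, Cubitt, Harrow and Linden (2016), is doubly exponential in $d$ and grows as $\log^{2\log_2 d}(1/\eps)$.
We prove that our dependence on $\eps$ is optimal in every dimension.
We also prove that $\Omega_d(\eta^{-1/2})$ uses are necessary, which answers their question on the case $\eta=0$ in the negative.
For $U$ near the identity, our sequence cancels every error term up to order $N$ with $d(d-1)N+d$ uses.
This extends the universally robust sequences of Genov et al.\ from qubits to all dimensions.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph*{Positive words and the refocusing problem.}
The evolution of an isolated quantum system cannot be run backwards directly, but it can sometimes be undone by interleaving it with known operations, called \emph{pulses}.
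The oldest example is Hahn's spin echo~\cite{hahn}.
The principle now underlies dynamical decoupling~\cite{cdd} and the compilation of quantum circuits over gate sets without inverses~\cite{schl,bgt,bsz}.
In algebraic terms, one seeks a word that contains an unknown matrix $U$, does not contain $U^{-1}$, and is close to a scalar.

Fix $d\geq 2$.
We use the operator norm, and for $W\in\UU(d)$ we write $\err(W)\coloneqq\min_{|\lambda|=1}\|W-\lambda I\|$.

\begin{defn}\label{def:seq}
A \emph{pulse sequence} of length $n\geq1$ is a tuple $(R_0,\ldots,R_n)$ of elements of $\UU(d)$.
We identify it with the map
\[
w(U)\coloneqq R_nUR_{n-1}U\cdots R_1UR_0 .
\]
An \emph{$(\eps,\eta)$-scheme} of length $n$ is a probability distribution on pulse sequences of length $n$ such that $\Pr[\err(w(U))\leq\eps]\geq1-\eta$ for every $U\in\UU(d)$.
A pulse sequence has \emph{order $N$} if, for every Hermitian $H$, we have $\err(w(e^{itH}))=O(|t|^{N+1})$ as $t\to0$.
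\end{defn}

We study a global and a local problem.
\begin{enumerate}[noitemsep,label=(\roman*)]
\item \textit{(Universal Refocusing)} How short can an $(\eps,\eta)$-scheme be?
\item \textit{(High-Order Refocusing)} How short can a pulse sequence of order $N$ be?
\end{enumerate}
Universal Refocusing was introduced by Sardharwalla, Cubitt, Harrow and Linden~\cite{schl}.
They obtained length $O(\eta^{-5}\log^2(1/\eps))$ for $d=2$, and length
\begin{equation}\label{eq:old}
d^2\cdot(1/\eta)^{2^{O(d^4)}}\cdot\big(\log_2(1/\eps)\big)^{2\log_2d}
\end{equation}
in general.
They asked whether $\eta=0$ is attainable, and whether their random choices can be avoided.
Their work also left open whether the length can be polynomial in $d$, and what the correct power of $\log(1/\eps)$ is.
To our knowledge, \eqref{eq:old} has remained the best bound for general $d$; see~\cite[Section~3.1.3]{review} for a review.

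More is known in other models.
With auxiliary systems, $U$ can be inverted exactly with $O(d^2)$ uses~\cite{ysm,cmlzw}.
In that model $\Omega(d^2)$ uses are necessary~\cite{oym}, even if a small constant error is allowed~\cite{cyz}.
Without auxiliary systems, short sequences are available when the eigenbasis of $U$ is known~\cite{om}, or when its Hamiltonian has a known special Pauli support~\cite{mlw}.

\paragraph*{Nilpotent groups, identity words, and related work.}
High-Order Refocusing is a question about nilpotent groups.
Consider the matrices over $\C[t]/(t^{N+1})$ that are congruent to $I$ modulo $t$.
They form a nilpotent group, which contains the conjugates of $e^{itH}$.
When $H$ is traceless, a pulse sequence of order $N$ expresses the identity of this group as a \emph{positive} word in these conjugates.

Dong~\cite{dong} showed that the existence of positive identity words is decided by a convex condition on the logarithms of the letters.
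His theorem covers nilpotency class at most ten, and was extended to all classes in~\cite{shafrir,bcm}.
Its proof rests on the following idea.
The letters are scaled by a parameter, so that the logarithm of a word splits into homogeneous terms.
These terms are then cancelled by \emph{reordering} the letters.
For example, reversing a word changes the sign of every term of even degree~\cite[Section~5.2]{dong}.
The resulting words are long, because each round of cancellation concatenates many reordered copies.

Known pulse sequences in high dimension suffer from a similar growth.
Concatenation reaches order $N$ with length about $N^{2\log_2d}$~\cite{cdd,schl}.
Nested Uhrig sequences use $(N+1)^{2q}$ pulses on $q$ qubits~\cite{wl,ji}.
Kim and Marvian~\cite{km} need only $O(d^2N)$ pulses, but cancel only the terms that are linear in the coupling.
The last two constructions use unequal time steps and allow an environment, which we do not treat.

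The closest earlier work concerns qubits.
The \emph{universally robust} sequences of Genov, Schraft, Vitanov and Halfmann~\cite{ur} have length linear in the order.
A complete proof of their order was given by D'Alessandro, Singkanipa and Lidar~\cite{dsl}.
For $d=2$ our sequences are of this type, and we claim no new construction in that case.

\paragraph*{Main contribution.}
We determine the dependence on $\eps$ in Universal Refocusing for every $d$, with a prefactor polynomial in $d$ and $1/\eta$.
Like Dong, we grade a positive word by a parameter and cancel its homogeneous terms by reordering.
There are two differences.
First, we use a cyclic rotation of $L$ letters, which multiplies the term of degree $m$ by $e^{2\pi im/L}$.
Second, we expand the characteristic polynomial of the word in place of its logarithm.
A rotation does not change the characteristic polynomial, so the terms cancel without any concatenation.
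Only the two extreme terms survive, and we compute both.
The result is an exact formula (Theorem~\ref{thm:key}), valid on the whole of $\UU(d)$, from which all our upper bounds follow.

This use of cyclic invariance is familiar from Chambers' relation for Harper's equation~\cite{chambers}.
For $L=1$, our formula is the classical one for paraorthogonal polynomials~\cite{simon}.
A physical explanation comes from Tanaka and Miyamoto~\cite{tm}, who observed that slowly turning a rank-one kick through a full circle permutes the eigenvectors cyclically.
Our proofs use no adiabatic approximation.

\section{Main results}\label{sec:main}

Our principal result is the following.

\begin{thrm}\label{thm:main}
For all $d\geq2$ and $\eps,\eta\in(0,1)$, there is an $(\eps,\eta)$-scheme of length
\[
d\left\lceil \frac{d(d-1)}{\eta}\,\ln\frac{4d}{\eps}\right\rceil .
\]
\end{thrm}

The scheme makes a single random choice.
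If that choice is omitted, we obtain fixed sequences whose error tends to zero exponentially for every $U$ outside an explicit null set (Section~\ref{sec:alg}).
The same construction applies to the local problem.

\begin{thrm}\label{thm:order}
For all $d\geq2$ and $N\geq1$, there is a pulse sequence of order $N$ and length $d(d-1)N+d$.
\end{thrm}

We complement these with lower bounds.

\begin{thrm}\label{thm:lower}
Let $d\geq2$, $\eps\in(0,1)$ and $\eta\in[0,1)$.
\begin{enumerate}[nosep,label=(\roman*)]
\item Every $(\eps,\eta)$-scheme of length $n$ satisfies $(n+1)(2+\ln d)\geq(1-\eta)\ln(1/\eps)$.
\item If $\eps\leq1/2$, every $(\eps,\eta)$-scheme of length $n$ satisfies $\eta\geq c_d/n^2$, where $c_d>0$ depends only on $d$. In particular, $\eta=0$ is impossible.
\item Every pulse sequence of order $N\geq1$ has length at least $\max(d^2,N+1)$.
\end{enumerate}
\end{thrm}

Part~(ii) is a quantitative form of the degree argument of Gerstenhaber and Rothaus~\cite{gr}.
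The bound $d^2$ in part~(iii) is standard.
It shows that Theorem~\ref{thm:order} is exactly optimal for $N=1$.

\begin{cor}\label{cor:theta}
For fixed $d\geq2$ and $\eta\in(0,1)$, the shortest $(\eps,\eta)$-scheme has length $\Theta(\log(1/\eps))$ as $\eps\to0$.
Moreover, $O(d^3\eta^{-1}\log(d/\eps))$ uses of $U$, with no auxiliary system, suffice to implement $U^{-1}$ up to a phase, to accuracy $\eps$ and with probability at least $1-\eta$.
\end{cor}

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Phase pulses and corners.}
Proofs that are not given in the main text are collected in Appendix~\ref{app:proofs}.
Let $e_1,\ldots,e_d$ be the standard basis of $\C^d$.

\begin{defn}[Phase pulse]
Put $P\coloneqq e_1e_1^*$ and $Q\coloneqq I-P$.
For $z\in\C$, define
\[
D(z)\coloneqq Q+zP=\operatorname{diag}(z,1,\ldots,1).
\]
When $|z|=1$, we call $D(z)$ a \emph{phase pulse}.
\end{defn}

\begin{defn}[Corner]
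The \emph{corner} $B(V)$ of $V\in\UU(d)$ is the matrix obtained by deleting the first row and the first column of $V$.
We denote its spectral radius by $\rho(V)$.
\end{defn}

The corner is a contraction, so $\rho(V)\leq1$.

\begin{lem}\label{lem:cyclic}
We have $\rho(V)=1$ if and only if $V$ has an eigenvector orthogonal to $e_1$.
\end{lem}

\paragraph*{Random unitaries.}
We need one result from random matrix theory.

\begin{thrm}[\.Zyczkowski and Sommers~\cite{zs}]\label{thm:zs}
Let $V$ be Haar distributed on $\UU(d)$.
The eigenvalues $b_1,\ldots,b_{d-1}$ of $B(V)$, listed in uniformly random order, have joint density proportional to $\prod_{j<k}|b_j-b_k|^2$ on $\{|b_1|<1,\ldots,|b_{d-1}|<1\}$.
\end{thrm}

\begin{lem}\label{lem:radius}
If $V$ is Haar distributed on $\UU(d)$, then $\Pr[\rho(V)\leq r]=r^{d(d-1)}$ for $0\leq r\leq1$.
\end{lem}

The next lemma is used only for the lower bounds.

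\begin{lem}\label{lem:log}
Let $\psi$ be a uniformly random unit vector in $\C^d$.
For every $R\in\UU(d)$ and every unit vector $v$, both $\E\ln|\psi^*R\psi|$ and $\E\ln|v^*\psi|$ are at least $-(2+\ln d)$.
\end{lem}

\section{Pulse sequences for Theorems~\ref{thm:main} and~\ref{thm:order}}\label{sec:alg}

Let $L\geq1$ and $\zeta\coloneqq e^{2\pi i/L}$.
Our basic word applies $V$ once after each of the $L$ phase pulses whose order divides $L$:
\[
W_L(V)\coloneqq VD(\zeta^{L-1})\cdots VD(\zeta)\,VD(1).
\]
The following theorem says that the spectrum of this word is close to a regular $d$-gon.

\begin{thrm}\label{thm:key}
Let $V\in\UU(d)$ and $L\geq1$.
Let $b_1,\ldots,b_{d-1}$ be the eigenvalues of $B(V)$, with multiplicity, and put $\lambda\coloneqq(-1)^{d+L}\det(V)^L$.
\begin{enumerate}[nosep,label=(\roman*)]
\item The characteristic polynomial of $W_L(V)$ is
\begin{equation}\label{eq:key}
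\det\big(xI-W_L(V)\big)=x\prod_{j=1}^{d-1}\big(x-b_j^L\big)-\lambda\prod_{j=1}^{d-1}\big(1-x\,\overline{b_j}^{\,L}\big).
\end{equation}
\item We have $\|W_L(V)^d-\lambda I\|\leq4(d-1)\rho(V)^L$.
\end{enumerate}
\end{thrm}

Part~(i) is proved in Section~\ref{sec:tech}. Part~(ii) follows from it quickly.

\begin{proof}[Proof of Theorem~\ref{thm:key}(ii), assuming (i)]
Write $W\coloneqq W_L(V)$.
The Cayley--Hamilton theorem gives
\[
W\prod_j\big(W-b_j^LI\big)=\lambda\prod_j\big(I-\overline{b_j}^{\,L}W\big).
\]
Put $\beta\coloneqq\prod_j(1+|b_j|^L)-1$.
Expand both products and use $\|W\|=1$.
The left side is within $\beta$ of $W^d$, and the right side is within $\beta$ of $\lambda I$.
Hence $\|W^d-\lambda I\|\leq2\beta$.
Let $m\coloneqq(d-1)\rho(V)^L$.
If $m\leq1$, then $\beta\leq e^m-1\leq2m$, as required.
If $m>1$, the claim holds because $\|W^d-\lambda I\|\leq2$.
\end{proof}

\begin{exmpl}\label{ex:run}
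Let $d=3$ and
\[
V=\frac13\begin{pmatrix}2&-1&2\\2&2&-1\\-1&2&2\end{pmatrix},
\qquad\text{so that}\qquad
B(V)=\frac13\begin{pmatrix}2&-1\\2&2\end{pmatrix}.
\]
Here $\det V=1$, and the corner has eigenvalues $(2\pm i\sqrt2)/3$.
Thus $\err(W_L(V)^3)\leq8(2/3)^{L/2}$, although $V$ is far from every scalar.
For $L=3$ we have $b_1^3+b_2^3=-\frac{8}{27}$, $b_1^3b_2^3=\frac8{27}$ and $\lambda=1$.
The right side of~\eqref{eq:key} is then
\[
x\Big(x^2+\frac8{27}x+\frac8{27}\Big)-\Big(1+\frac8{27}x+\frac8{27}x^2\Big)=x^3-1 .
\]
For this particular $V$ and $L$, the error happens to vanish.
\end{exmpl}

Theorem~\ref{thm:key} leads to Algorithm~\ref{alg:main}.

\begin{algorithm}[ht]
\caption{Refocusing an unknown unitary}\label{alg:main}
\begin{description}[nosep]
\item[Input:] Access to $U\in\UU(d)$, and parameters $\eps,\eta\in(0,1)$.
\item[Output:] An operation within $\eps$ of a scalar, with probability at least $1-\eta$.
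\end{description}
\begin{enumerate}[nosep,label=Step~\arabic*,leftmargin=4em]
\item \textbf{Initialization.} Set $L\coloneqq\lceil d(d-1)\eta^{-1}\ln(4d/\eps)\rceil$. Draw a Haar random $R\in\UU(d)$.
\item \textbf{Main loop.} For $k=0,1,\ldots,dL-1$, apply $D(e^{2\pi ik/L})$, then $U$, then $R$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main} (assuming Theorem~\ref{thm:key})]
Algorithm~\ref{alg:main} applies $W_L(RU)^d$, which is a pulse sequence of length $dL$.
For every fixed $U$, the matrix $V\coloneqq RU$ is Haar distributed.
Put $u\coloneqq\eta/(d(d-1))$.
By Lemma~\ref{lem:radius}, the event $\rho(V)\leq e^{-u}$ has probability $e^{-\eta}\geq1-\eta$.
On this event, Theorem~\ref{thm:key}(ii) gives $\err(W_L(V)^d)\leq4de^{-uL}\leq\eps$.
\end{proof}

Taking $R=I$ removes all randomness.
By Lemma~\ref{lem:cyclic}, the error of the fixed sequences $W_L(U)^d$ tends to zero exponentially in $L$, unless $U$ has an eigenvector orthogonal to $e_1$.
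By Lemma~\ref{lem:radius}, these exceptional $U$ form a null set.

For the local problem, we choose $R$ so that its corner is nilpotent.

\begin{proof}[Proof of Theorem~\ref{thm:order} (assuming Theorem~\ref{thm:key})]
Let $X$ be the cyclic shift, given by $Xe_j=e_{j+1}$ for $j<d$ and $Xe_d=e_1$.
Then $B(X)^{d-1}=0$.
Since corners are contractions, every $V\in\UU(d)$ satisfies
\[
\rho(V)^{d-1}\leq\|B(V)^{d-1}-B(X)^{d-1}\|\leq(d-1)\|V-X\| .
\]
Theorem~\ref{thm:key}(ii) therefore gives
\begin{equation}\label{eq:local}
\|W_L(V)^d-\lambda I\|\leq4(d-1)\big((d-1)\|V-X\|\big)^{L/(d-1)} .
\end{equation}
Take $L\coloneqq(d-1)N+1$ and $w(U)\coloneqq W_L(XU)^d$, which has length $d(d-1)N+d$.
For $V=Xe^{itH}$, the matrix $W_L(V)^d-\lambda I$ is an analytic function of $t$.
By~\eqref{eq:local}, it is $O(|t|^{N+1/(d-1)})$.
Its Taylor coefficients of degree at most $N$ must vanish, so it is $O(|t|^{N+1})$.
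\end{proof}

The bound~\eqref{eq:local} involves only $\|V-X\|$.
Hence the sequence also corrects an arbitrary systematic error in the shift pulse, and only the phase pulses need to be exact.

\section{Proof of Theorem~\ref{thm:key}(i)}\label{sec:tech}

The running example shows the cancellation on which the proof rests.

\medskip
\noindent\textbf{Example~\ref{ex:run}} (continued)\textbf{.}
Let the three phases be free variables.
Expanding each $D(z_k)=Q+z_kP$ gives
\[
\tr\big(VD(z_2)VD(z_1)VD(z_0)\big)=\frac{-8-(z_0+z_1+z_2)-8(z_0z_1+z_0z_2+z_1z_2)+8z_0z_1z_2}{27}.
\]
Now substitute $z_k=\zeta^kz$ with $\zeta=e^{2\pi i/3}$.
The terms of degree one and two cancel, because rotating the letters preserves the trace and multiplies these terms by $\zeta$ and $\zeta^2$.
What remains is $(8z^3-8)/27$.
Its constant term is $\tr B(V)^3$.
\medskip

For the general case, fix $V$ and $L$, and introduce the scaling parameter $z$:
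\[
W(z)\coloneqq VD(\zeta^{L-1}z)\cdots VD(\zeta z)\,VD(z),\qquad f(x,z)\coloneqq\det\big(xI-W(z)\big).
\]
We want to compute $f(x,1)$.
Three things are needed.
The degree of $f$ in $z$ must be small, the intermediate terms must cancel, and the extreme terms must be identified.
We state these as three propositions.
For a polynomial $h$ of degree at most $d$, write $h^*(x)\coloneqq x^d\,\overline{h(1/\overline{x})}$.

\begin{prop}\label{prop:degree}
There are polynomials $f_0,\ldots,f_L$ of degree at most $d$ with $f(x,z)=\sum_{m=0}^Lf_m(x)z^m$.
\end{prop}

\begin{prop}\label{prop:rotate}
We have $f_m=0$ for $0<m<L$.
\end{prop}

\begin{prop}\label{prop:ends}
We have $f_0(x)=x\prod_{j=1}^{d-1}(x-b_j^L)$ and $f_L=-\lambda f_0^*$.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:degree}}
Consider $xI-VD(z_{L-1})\cdots VD(z_0)$, with independent variables $z_0,\ldots,z_{L-1}$.
As a function of a single $z_k$, this matrix has the form $M_0+z_kM_1$, where $M_1$ contains the factor $P$ and so has rank at most one.
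Its determinant therefore has degree at most one in $z_k$.
Substituting $z_k=\zeta^kz$ for all $k$ gives degree at most $L$ in $z$. \qed

\subsection{Proof of Proposition~\ref{prop:rotate}}
Put $A_k\coloneqq VD(\zeta^kz)$.
Since $\zeta^L=1$, we have $A_L=A_0$, and hence
\[
W(z)=(A_{L-1}\cdots A_1)A_0,\qquad W(\zeta z)=A_0(A_{L-1}\cdots A_1).
\]
These two products have the same characteristic polynomial.
Thus $f(x,\zeta z)=f(x,z)$, which means that $\zeta^mf_m=f_m$ for every $m$.
For $0<m<L$ we have $\zeta^m\neq1$, so $f_m=0$. \qed

\subsection{Proof of Proposition~\ref{prop:ends}}
We have $W(0)=(VQ)^L$.
The matrix $VQ$ has zero first column, and its lower right block is $B(V)$.
The eigenvalues of $W(0)$ are therefore $0,b_1^L,\ldots,b_{d-1}^L$, which gives $f_0$.

To find $f_L$, we use unitarity.
If $M\in\UU(d)$ has characteristic polynomial $h$, then
\[
h(x)=\det(-xM)\det(x^{-1}I-M^*)=(-1)^d\det(M)\,h^*(x).
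\]
Let $|z|=1$.
Then $W(z)$ is unitary.
Since $\zeta^{L(L-1)/2}=(-1)^{L-1}$, we have
\[
(-1)^d\det W(z)=(-1)^{d+L-1}\det(V)^Lz^L=-\lambda z^L .
\]
By Proposition~\ref{prop:rotate}, the characteristic polynomial of $W(z)$ is $f_0+z^Lf_L$.
Consequently
\[
f_0+z^Lf_L=-\lambda z^L\big(f_0^*+z^{-L}f_L^*\big)=-\lambda f_L^*-\lambda z^Lf_0^* .
\]
This holds for every $z$ on the unit circle.
Comparing the coefficients of $z^L$ gives $f_L=-\lambda f_0^*$. \qed

\subsection{Full proof of Theorem~\ref{thm:key}(i)}
The three propositions give $f(x,1)=f_0(x)-\lambda f_0^*(x)$.
Moreover,
\[
f_0^*(x)=x^d\cdot x^{-1}\prod_{j=1}^{d-1}\big(x^{-1}-\overline{b_j}^{\,L}\big)=\prod_{j=1}^{d-1}\big(1-x\,\overline{b_j}^{\,L}\big).
\]
Since $W(1)=W_L(V)$, this is Equation~\eqref{eq:key}. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Parts~(i) and~(iii) restrict a pulse sequence to a rank-one family of inputs.
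Given a sequence $w$ of length $n$ and a unit vector $\psi$, define
\[
p(z)\coloneqq e_2^*\,w\big(I+(z-1)\psi\psi^*\big)\,e_1 .
\]
This is a polynomial of degree at most $n$.
For $|z|=1$, the input $U=I+(z-1)\psi\psi^*$ is unitary, and $|p(z)|\leq\min\{1,\err(w(U))\}$.
The coefficient of $z^n$ in $p$ is
\[
a=(e_2^*R_n\psi)\cdot\prod_{k=1}^{n-1}(\psi^*R_k\psi)\cdot(\psi^*R_0e_1).
\]
For uniformly random $\psi$, Lemma~\ref{lem:log} gives
\begin{equation}\label{eq:lead}
\E\ln|a|\geq-(n+1)(2+\ln d).
\end{equation}
In particular, $a\neq0$ almost surely.

\subsection{Proof of part (i)}
Choose $w$ from the scheme, $\psi$ uniformly, and $z$ uniformly on the unit circle, all independently.
For fixed $w$ and $\psi$, Jensen's formula gives $\ln|a|\leq\E_z\ln|p(z)|$.
We always have $|p(z)|\leq1$, and we have $|p(z)|\leq\eps$ with probability at least $1-\eta$.
Hence $\E\ln|a|\leq(1-\eta)\ln\eps$.
Combining this with~\eqref{eq:lead} proves the claim. \qed

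\subsection{Proof of part (ii)}
Let $\Omega\coloneqq\tr\big((g^{-1}\mathrm{d}g)^{\wedge3}\big)$ be the Cartan $3$-form on $\UU(d)$.
It is closed, and its integral $\kappa$ over the upper left copy of $\SU(2)$ is non-zero.

We first modify $\Omega$ so that it vanishes near the scalars.
The open set $\mathcal N\coloneqq\{g\mid\err(g)<1\}$ consists of the unitaries whose spectrum lies in an open arc of length $2\pi/3$.
Each $g\in\mathcal N$ has a unique expression $\mu e^{iH}$, where $|\mu|=1$ and $H$ is a traceless Hermitian matrix whose eigenvalues differ by less than $2\pi/3$.
This expression depends continuously on $g$.
The homotopy $\mu e^{isH}$, $0\leq s\leq1$, retracts $\mathcal N$ onto the circle of scalars.
Therefore $\Omega=\mathrm{d}\theta$ on $\mathcal N$ for some $2$-form $\theta$.
Choose a smooth function $\chi$ with compact support in $\mathcal N$ that equals $1$ near $\{\err\leq1/2\}$.
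The form $\Omega'\coloneqq\Omega-\mathrm{d}(\chi\theta)$ is cohomologous to $\Omega$, vanishes on $\{\err\leq1/2\}$, and depends only on $d$.

Fix a sequence $w$ of length $n$ and a matrix $U_0\in\UU(d)$.
Define $\phi\colon\SU(2)\to\UU(d)$ by $\phi(S)\coloneqq w(U_0S)$.
Since $\UU(d)$ is connected, we can deform $U_0$ and all the pulses to $I$.
Thus $\phi$ is homotopic to $S\mapsto S^n$, which has degree $n$ on $\SU(2)$.
It follows that $\int\phi^*\Omega'=n\kappa$.
On the other hand, $\phi$ is $n$-Lipschitz for a bi-invariant metric.
So for Haar random $S\in\SU(2)$ and a constant $C_d$ depending only on $d$,
\[
n|\kappa|\leq C_d\,n^3\,\Pr\nolimits_S\big[\err(w(U_0S))>1/2\big].
\]
Now average over $w$ drawn from the scheme.
Since $\eps\leq1/2$, the averaged probability is at most $\eta$.
Hence $\eta\geq|\kappa|/(C_dn^2)$. \qed

\subsection{Proof of part (iii)}
Suppose that $w$ has order $N\geq1$ and length $n$.
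Taking $H=\psi\psi^*$ shows that $p$ vanishes to order at least $N+1$ at $z=1$.
Choose $\psi$ with $a\neq0$.
Then $p$ has degree $n$, so $n\geq N+1$.

For the other bound, put $T_k\coloneqq R_nR_{n-1}\cdots R_k$ for $1\leq k\leq n$.
The matrix $w(I)$ is scalar, and the derivative of $w(e^{itH})$ at $t=0$ is $i\sum_kT_kHT_k^*\,w(I)$.
This derivative must be scalar too.
Taking traces gives $\sum_kT_kHT_k^*=\frac nd\tr(H)I$ for Hermitian $H$, and hence for all $H$ by linearity.
Applied to matrix units, this identity says that the $d^2$ vectors $\big((T_1)_{rs},\ldots,(T_n)_{rs}\big)\in\C^n$ are non-zero and pairwise orthogonal.
Therefore $n\geq d^2$. \qed

\section{Conjecture for the failure probability}\label{sec:conj}

Our results determine the dependence on $\eps$, but not the exact powers of $\eta$ and $d$.
The exponent of $1/\eta$ lies between $1/2$ and $1$.
The exponent of $d$ lies between $2$ and $3$, the lower bound being that of~\cite{cyz}.
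We expect Algorithm~\ref{alg:main} to be optimal in $\eps$ and $\eta$ jointly.

\begin{conj}\label{conj:eta}
For each $d\geq2$, every $(\eps,\eta)$-scheme with $0<\eps\leq1/16$ and $0<\eta\leq1/4$ has length $\Omega_d(\eta^{-1}\log(1/\eps))$.
\end{conj}

We can prove this for a class of schemes that contains ours.
A \emph{phase scheme} is one whose sequences all have the form
\[
w(U)=D(z_n)\,RU\,D(z_{n-1})\,RU\cdots RU\,D(z_0),
\]
where $R\in\UU(d)$ and the unimodular numbers $z_0,\ldots,z_n$ have an arbitrary joint distribution.

\begin{thrm}\label{thm:phase}
If $0<\eps\leq1/16$ and $0<\eta\leq1/4$, then every $(\eps,\eta)$-scheme that is a phase scheme has length at least $d(d-1)\ln(1/\eps)/(16\eta)$.
\end{thrm}

\begin{proof}
Let $U$ be Haar random and independent of the scheme.
Then $V\coloneqq RU$ is Haar random and independent of $z_0,\ldots,z_n$.
Define the matrix polynomial
\[
F(z)\coloneqq D(z_n)\,VD(zz_{n-1})\cdots VD(zz_0),
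\]
and let $\tau$ be the proportion of the unit circle on which $\err(F(z))>\eps$.
Replacing $V$ by $VD(z)$ preserves Haar measure and turns $F(1)$ into $F(z)$.
Hence $\E\tau\leq\eta$.

Let $s(M)\coloneqq\min_{\mu\in\C}\|M-\mu I\|$.
This is a seminorm, so $\ln s(F(z))$ is subharmonic.
On the unit circle we have $s(F(z))\leq\min\{1,\err(F(z))\}$.
The matrix $F(0)=D(z_n)(VQ)^n$ has eigenvalues $0,b_1^n,\ldots,b_{d-1}^n$, so $s(F(0))\geq\rho(V)^n/2$.
Writing $\Lambda\coloneqq\ln(1/\eps)$, the sub-mean inequality gives
\[
(1-\tau)\Lambda\leq n\ln\frac1{\rho(V)}+\ln2 .
\]
Since $\ln2\leq\Lambda/4$, we get $\tau\geq1/2$ whenever $\rho(V)\geq e^{-\Lambda/(4n)}$.
By Lemma~\ref{lem:radius}, this event has probability $1-e^{-y}$, where $y\coloneqq d(d-1)\Lambda/(4n)$.
Therefore $1-e^{-y}\leq2\eta\leq1/2$.
It follows that $y\leq4\eta$, which is the claim.
\end{proof}

For High-Order Refocusing, Theorem~\ref{thm:order} is optimal up to a constant factor when either $d$ or $N$ is fixed.
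We do not know whether the product $d^2N$ is necessary when both grow.

\begin{appendices}

\section{Omitted proofs from Sections~\ref{sec:main}--\ref{sec:prelim}}\label{app:proofs}

\begin{proof}[Proof of Corollary~\ref{cor:theta}]
The first claim combines Theorem~\ref{thm:main} and Theorem~\ref{thm:lower}(i).
For the second, write $w(U)=R_nUw'(U)$, where $w'$ uses $U$ only $n-1$ times.
By unitary invariance of the norm,
\[
\|w'(U)R_n-\lambda U^{-1}\|=\|w(U)-\lambda I\| .
\]
So $w'(U)R_n$ implements $U^{-1}$ with the required accuracy and probability.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cyclic}]
Identify $B(V)$ with the restriction of $QV$ to $e_1^\perp$.
An eigenvector of $V$ in $e_1^\perp$ is an eigenvector of $B(V)$ with the same unimodular eigenvalue.
Conversely, suppose that $QVv=bv$ with $0\neq v\in e_1^\perp$ and $|b|=1$.
Then $\|QVv\|=\|v\|=\|Vv\|$, so $PVv=0$ and $Vv=bv$.
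\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:radius}]
The density in Theorem~\ref{thm:zs} is homogeneous of degree $(d-1)(d-2)$ on a space of real dimension $2(d-1)$.
Scaling the polydisc by $r$ therefore multiplies its mass by $r^{(d-1)(d-2)+2(d-1)}=r^{d(d-1)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:log}]
In any orthonormal basis, $(|\psi_1|^2,\ldots,|\psi_d|^2)$ has the law of $(Y_1,\ldots,Y_d)/Y$.
Here the $Y_j$ are independent exponential variables of mean one, and $Y$ is their sum.
Concavity gives $\E\ln Y\leq\ln d$.
Since $Y_1$ has density at most one, every real $c$ satisfies
\begin{equation}\label{eq:exp}
\E\ln|Y_1+c|\geq\int_{-1}^1\ln|u|\,\mathrm{d}u=-2 .
\end{equation}
In an eigenbasis of $R$, with eigenvalues $\mu_j$, the variable $|\psi^*R\psi|$ has the law of $|\sum_j\mu_jY_j|/Y$.
The numerator is at least $|Y_1+c|$, where $c\coloneqq\operatorname{Re}\big(\overline{\mu_1}\sum_{j\geq2}\mu_jY_j\big)$ is independent of $Y_1$.
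So~\eqref{eq:exp} gives the first bound.
Finally, $|v^*\psi|^2$ has the law of $Y_1/Y$.
Taking $c=0$ in~\eqref{eq:exp} gives $\E\ln|v^*\psi|\geq-(2+\ln d)/2$.
\end{proof}

\end{appendices}

\end{document}
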